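\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\uu}{u}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fP}{\mathfrak P}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
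\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[On the existence of $c$-Ulrich modules]{On the existence of maximal Cohen-Macaulay $c$-Ulrich modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Cohen-Macaulay module is $c$-Ulrich if its multiplicity is at most $c$ times its number of generators. We prove that, for every real number $c$, there is a three-dimensional complete Gorenstein local domain over $\CC$ with no nonzero maximal Cohen-Macaulay $c$-Ulrich module. Thus, in characteristic zero, Ulrich's existence question has a negative answer even up to a constant depending on the dimension. In prime characteristic and dimension $d$, the Frobenius map supplies such modules with $c=d!$, and we prove that this value is optimal. In dimension two we show that the optimal value is $2$ in every characteristic.
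\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Cohen-Macaulay local ring. Every maximal Cohen-Macaulay $R$-module $M$ satisfies $\mu_R(M)\le \e_R(M)$, and Ulrich \cite{Ul84} asked whether equality is always attained by a nonzero module. This is so in dimension at most one \cite{BHU87}. Yhee \cite{Yh21} found local domains with no such module, and Iyengar, Ma, Walker, and Zhuang \cite{IMWZ24} found Cohen-Macaulay ones, which settled the question as posed.

Many applications need only a bound on the ratio $\e_R(M)/\mu_R(M)$. With this in mind, E.~Celikbas, O.~Celikbas, Lyle, Takahashi, and Yao \cite{CCLTY23} call a Cohen-Macaulay module $M$ \emph{$c$-Ulrich} if $\e_R(M)\le c\cdot\mu_R(M)$. The residue field is always an example. However, their criteria for a maximal Cohen-Macaulay tensor product to have a free factor, like Ulrich's Gorenstein criterion \cite[3.1]{Ul84}, apply to $c$-Ulrich modules of maximal dimension. What remains of Ulrich's question is therefore the following: is there a number $c$, depending only on $d$, such that every $d$-dimensional Cohen-Macaulay local ring has a nonzero maximal Cohen-Macaulay $c$-Ulrich module?

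For $F$-finite rings of prime characteristic the answer is yes, with $c=d!$, by Hilbert-Kunz theory; see Remark \ref{frob}. Our main theorem says that in characteristic zero the answer is no.

\begin{thm}\label{intro:zero}
Let $c$ be a real number and let $d\ge 3$. There is a $d$-dimensional complete Gorenstein local domain $R$, with coefficient field $\CC$, such that
\[
\e_R(M)>c\cdot\mu_R(M)
\]
for every nonzero maximal Cohen-Macaulay $R$-module $M$.
\end{thm}

Our second theorem shows that the constant coming from Frobenius cannot be lowered.

\begin{thm}\label{intro:p}
Let $k$ be an algebraically closed field, let $d\ge2$, and let $c<d!$. There is a $d$-dimensional complete Cohen-Macaulay local domain, with coefficient field $k$, that has no nonzero maximal Cohen-Macaulay $c$-Ulrich module. It can be chosen to be Gorenstein, or to be normal with an isolated singularity.
\end{thm}

The restriction $d\ge 3$ in Theorem \ref{intro:zero} is necessary. This follows from the next existence theorem, which also holds in mixed characteristic.

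\begin{thm}\label{intro:two}
Every two-dimensional complete local ring with infinite residue field has a nonzero maximal Cohen-Macaulay module that is $c$-Ulrich for some $c<2$.
\end{thm}

Together these results answer the question in equal characteristic.

\begin{cor}\label{intro:cor}
Let $d\ge2$, let $p$ be zero or a prime, and let $c$ be a real number. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item Every $d$-dimensional complete Cohen-Macaulay local ring with an algebraically closed coefficient field of characteristic $p$ has a nonzero maximal Cohen-Macaulay $c$-Ulrich module.
\item $c\ge d!$, and either $p>0$ or $d=2$.
\end{enumerate}
\end{cor}

Theorem \ref{intro:zero} rests on recent work on rings that are not Cohen-Macaulay. Using Bogomolov's inequality, Anghel found polarized complex surfaces with no Ulrich bundles \cite{An26a}, and showed that their section rings have no graded maximal Cohen-Macaulay modules \cite{An26b}. This led to complete domains with no maximal Cohen-Macaulay modules \cite{OAI26}, no lim Cohen-Macaulay sequences \cite{AC26}, and no weakly lim Cohen-Macaulay sequences \cite{WL26}. We use the last result, stated below as Theorem \ref{input}. These results do not apply directly to a Cohen-Macaulay ring, which is a maximal Cohen-Macaulay module over itself.

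We transfer the obstruction in three steps. First we make it arbitrarily strong and visible on modules of finite length. Next we thicken the obstructed ring to a Cohen-Macaulay domain $A$, in which the obstruction bounds $\ell(M/IM)$ for an ideal $I$ of large multiplicity. Finally we turn $I$ into a maximal ideal, by passing to a cover of very large degree and pinching it along a divisor of bounded degree. The last step, and the proof of Theorem \ref{intro:p}, develop an idea of Yhee \cite{Yh21}: maximal Cohen-Macaulay modules over her rings are forced to be modules over a larger ring. For our Cohen-Macaulay rings this holds up to an error that is small compared with the multiplicity, uniformly in the module.

\section{Preliminaries}

All rings are commutative and Noetherian, and modules, apart from local cohomology modules, are finitely generated. For a module $M$ over a local ring $(R,\fm)$, we write $\mu_R(M)$ for its minimal number of generators and $\ell(M)$ for its length. We write $\e(I,M)$ for the multiplicity of $M$ with respect to $I$, computed in dimension $\dim M$, and set $\e_R(M)=\e(\fm,M)$.

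\begin{defn}
For a Cohen-Macaulay local ring $R$, set
\[
\uu(R)=\inf\{\e_R(M)/\mu_R(M) : M\ne0 \text{ is maximal Cohen-Macaulay}\}.
\]
\end{defn}

The extension in part (ii) of the next lemma is one of the quadratic quotients of a Rees algebra studied in \cite{BDS15}.

\begin{lem}\label{reduce}
Let $R$ be a complete Cohen-Macaulay local domain of positive dimension.
\begin{enumerate}[\rm(i)]
\item We have $\uu(R[\![y]\!])\ge\uu(R)$.
\item There is a module-finite extension $R'$ of $R$, with the same residue field, that is a Gorenstein local domain and satisfies $\uu(R')\ge\uu(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The two rings have the same multiplicity. If $M$ is maximal Cohen-Macaulay over $R[\![y]\!]$, then $M/yM$ is so over $R$, with the same rank and number of generators.

(ii) Let $\omega\subseteq R$ be a canonical ideal. The fraction field $K$ of $R$ has a discrete valuation, so some $g\in\fm^2$ is not a square in $K$. Set $R'=R\oplus\omega\sqrt g\subseteq K(\sqrt g)$. This is a Cohen-Macaulay local domain. Since $\Hom_R(\omega,\omega)=R$, the projection $R'\to\omega$ freely generates the canonical module $\Hom_R(R',\omega)$, so $R'$ is Gorenstein. Its maximal ideal $\fm\oplus\omega\sqrt g$ is integral over $\fm R'$. Hence a maximal Cohen-Macaulay $R'$-module $M$, which is also one over $R$, satisfies $\e_{R'}(M)=\e_R(M)$ and $\mu_{R'}(M)\le\mu_R(M)$.
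\end{proof}

\begin{lem}\label{gcm}
Let $(R,\fm)$ be a complete local ring, $\fb$ an $\fm$-primary ideal, and $Q$ a module of dimension $n\ge1$. Assume $H^0_\fm(Q)=0$ and $\fb H^j_\fm(Q)=0$ for $j<n$. If $\y=y_1,\dots,y_n$ is a system of parameters of $Q$ with $y_i\in\fb^{2^{i-1}}$, then
\[
\ell(H^j_\fm(Q))\le\e(\y,Q)\ \text{ for } j<n,\qquad\text{and}\qquad \ell(Q/\y Q)\le n\cdot\e(\y,Q).
\]
\end{lem}

\begin{proof}
The case $n=1$ is clear, so let $n\ge2$. The modules $H^j_\fm(Q)$ with $j<n$ have finite length and $H^0_\fm(Q)=0$. So all associated primes of $Q$ have dimension $n$, and $y_1$ is $Q$-regular. For $j\le n-2$ we get exact sequences
\[
0\to H^j_\fm(Q)\to H^j_\fm(Q/y_1Q)\to H^{j+1}_\fm(Q)\to0 .
\]
Let $Q'$ be the quotient of $Q/y_1Q$ by $H^0_\fm(Q/y_1Q)\cong H^1_\fm(Q)$. The hypotheses hold for $Q'$, $\fb^2$, and $\y'=y_2,\dots,y_n$, and $\e(\y',Q')=\e(\y,Q)$.

The module $H^1_\fm(Q)$ embeds in $H^1_\fm(Q')$. If $n=2$, it embeds in the kernel of $y_2$ on $H^1_\fm(Q')$, which is $Q'/y_2Q'$ and has length $\e(\y,Q)$. If $n\ge3$, then $H^j_\fm(Q)$ is a quotient of $H^{j-1}_\fm(Q')$ for $2\le j<n$, and the first assertion follows by induction. So does the second, since $\ell(Q/\y Q)\le\ell(H^1_\fm(Q))+\ell(Q'/\y'Q')$.
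\end{proof}

Following Ma \cite{Ma23}, a sequence $(M_i)$ of modules of maximal dimension over a local ring $R$ is \emph{weakly lim Cohen-Macaulay} if
\[
\big(\ell(M_i/\x M_i)-\e(\x,M_i)\big)/\mu_R(M_i)\to0
\]
for some system of parameters $\x$.

\begin{thm}[\cite{WL26}]\label{input}
Let $Y$ be a smooth complex projective surface and let $H$ be an ample, globally generated divisor with $H^2<K_Y^2-8\chi(\OO_Y)$. Then the completion of $\Gamma=\bigoplus_{j\ge0}H^0(Y,jH)$ at its irrelevant ideal has no weakly lim Cohen-Macaulay sequence.
\end{thm}

Such pairs $(Y,H)$ exist by \cite{An26a}. We need only one of them.

\section{Main theorem}

In this section we prove Theorem \ref{intro:zero}. We set $T=\CC[\![x_1,x_2,x_3]\!]$ and $\x^{[q]}=(x_1^q,x_2^q,x_3^q)$. We begin with some results on modules of finite length.

\begin{defn}
A module-finite $T$-algebra $B$ is \emph{$(q,\varepsilon)$-deficient} if
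\[
\ell(N/\x^{[q]}N)\le\varepsilon q^3\mu_T(N)\quad\text{for every $B$-module $N$.}
\]
\end{defn}

This property passes from $B$ to every module-finite $B$-algebra.

\begin{lem}\label{base}
For some $b\ge1$ and $\eta<1$ there is a $(b,\eta)$-deficient $T$-algebra of positive rank.
\end{lem}

\begin{proof}
Let $\Gamma$ be as in Theorem \ref{input}. Three general sections of $H$ give a Noether normalization $T_0=\CC[x_1,x_2,x_3]\subseteq\Gamma$, and $\widehat\Gamma=\Gamma\otimes_{T_0}T$. There is a number $\theta\in(0,1)$ such that
\begin{equation}\label{theta}
\rank_T(L)\le(1-\theta)\mu_T(L)\quad\text{for every $\widehat\Gamma$-module $L$.}
\end{equation}
Indeed, $\ell(L/\x L)-\e(\x,L)=\mu_T(L)-\rank_T(L)$ when $L$ has positive rank, and $\mu_T(L)\le\mu_T(\widehat\Gamma)\mu_{\widehat\Gamma}(L)$. So modules with $\rank_T(L)/\mu_T(L)\to1$ would form a weakly lim Cohen-Macaulay sequence.

Define $\iota\colon\Gamma\to\Gamma[t]$ by $\iota(\gamma)=t^j\gamma$ for $\gamma\in\Gamma_j$, and set $\Lambda=\Gamma\otimes_{T_0,\iota}T_0[t]$. The induced map $\phi\colon\Lambda\to\Gamma[t]$ of finite $T_0[t]$-algebras becomes an isomorphism when $t$ is inverted. So there are an integer $u$ and a $\Lambda$-linear map $\psi\colon\Gamma[t]\to\Lambda$ such that $\psi\phi=t^u$ and $t^u\coker\phi=0$. In particular, $\coker\phi$ has finitely many generators over the subring $T_0\subseteq T_0[t]$, say $g$ of them. Choose $b\ge2(u+g)/\theta$.

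Let $N$ be a $\widehat\Gamma$-module and set $\mu=\mu_T(N)$. We may assume $\x^{[b]}N=0$. Then $N$ is the quotient of $(T_0/\x^{[b]})^{\oplus\mu}$ by a submodule of length $\delta=b^3\mu-\ell(N)$. Set
\[
L_0=N\otimes_\Gamma\Lambda/(t^b)=N\otimes_{T_0,\iota}T_0[t]/(t^b),\qquad L=N\otimes_{\Gamma,\iota}\Gamma[t]/(t^b).
\]
From now on $T_0$ acts on both modules, and $\Gamma$ acts on $L$, through the constant polynomials in the second factor.

Since $\iota(\x^{[b]})\subseteq(t^b)$, the module $L_0$ is the quotient of $(T_0[t]/(t^b))^{\oplus\mu}$ by a $T_0[t]$-submodule with $\delta$ generators. Hence, over $T_0$, it is generated by $b\mu$ elements and has rank at least $b\mu-b\delta$. The map $L_0\to L$ induced by $\phi$ has cokernel a quotient of $(\coker\phi)^{\oplus\mu}$. So $L$ is generated over $T_0$ by $(b+g)\mu$ elements. The map $L\to L_0$ induced by $\psi$ has image containing $t^uL_0$. So $L$ has rank at least $b\mu-b\delta-u\mu$ over $T_0$.

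Applying \eqref{theta} to $L\otimes_{T_0}T$ gives
\[
(b-u)\mu-b\delta\le(1-\theta)(b+g)\mu .
\]
Thus $\delta\ge\theta\mu/2$, that is, $\ell(N)\le(b^3-\theta/2)\mu$. So $\widehat\Gamma$ has the required property.
\end{proof}

We now impose this condition at many scales at once. We also arrange for it to hold over a ring that is totally ramified along $x_1=0$.

\begin{prop}\label{amplify}
For every $\varepsilon>0$ there are an integer $q$ and a normal domain $B$, module-finite over $T$ and of rank at least $4$, such that $T+x_1B$ is $(q,\varepsilon)$-deficient.
\end{prop}

\begin{proof}
For a $T$-algebra $D$, let $D^{[n]}$ be its base change along the map $T\to T$ with $x_i\mapsto x_i^n$. If $D$ is $(b,\eta)$-deficient, then every $D^{[n]}$-module $N$ satisfies
\begin{equation}\label{scale}
\ell(N/\x^{[nb]}N)\le\eta b^3\,\ell(N/\x^{[n]}N).
\end{equation}
Using this for $n=1,b,\dots,b^{i-1}$, we see that $D\otimes_TD^{[b]}\otimes_T\dots\otimes_TD^{[b^{i-1}]}$ is $(b^i,\eta^i)$-deficient. So, by Lemma \ref{base}, we may choose a $(b,\eta)$-deficient algebra $D$ of positive rank with $\eta<\varepsilon$. Set $g=\mu_T(D)$.

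Let $D'=T+x_1D^{[n]}$, let $N$ be a $D'$-module, and set $\mu=\mu_T(N)$ and $N'=D^{[n]}\otimes_{D'}N$. The cokernel of $N\to N'$ is killed by $x_1$ and is generated over $T$ by $g\mu$ elements. Hence $\ell(N'/\x^{[n]}N')\le(n^3+gn^2)\mu$. The map $N'\to N$ given by $w\otimes m\mapsto(x_1w)m$ also has cokernel killed by $x_1$. By \eqref{scale},
\[
\ell(N/\x^{[nb]}N)\le\ell(N'/\x^{[nb]}N')+(nb)^2\mu\le\Big(\eta+\frac{\eta g}{n}+\frac1{nb}\Big)(nb)^3\mu .
\]
So $D'$ is $(nb,\varepsilon)$-deficient for large $n$. Take the quotient of $D^{[n]}$ by a prime lying over $(0)\subseteq T$, and let $B$ be its integral closure in a sufficiently large finite extension of its fraction field. Then $T+x_1B$ is a module-finite $D'$-algebra, and the claim follows.
\end{proof}

For the rest of the section, fix $\varepsilon$, $q$, and $B$ as in Proposition \ref{amplify}, and set
\[
C=T+x_1B,\qquad P=\CC[\![x_1^q,x_2^q,x_3^q]\!],\qquad P'=\CC[\![x_2^q,x_3^q]\!].
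\]

\begin{lem}\label{subrings}\mbox{}
\begin{enumerate}[\rm(i)]
\item There are an integer $a\ge1$ and a $T$-subalgebra $A_0\subseteq C$ that is free over $T$ and contains $x_1^{2a}B$.
\item There are a power $f$ of $x_1$, divisible by $x_1^q$, and a local subring $C'\subseteq C$ containing $P+fC$, such that the maximal ideal of $C'$ lies in $\x^{[q]}C$ and $C/C'$ is free of finite rank over $P'$.
\end{enumerate}
\end{lem}

\begin{proof}
The trace gives $B=T\oplus B_0$, and so $C=T\oplus x_1B_0$. The $T$-module $B_0$ is reflexive, so it has depth at least two and is locally free on the punctured spectrum. Thus $B_0[1/x_1]$ is stably free of rank at least $3$ over the two-dimensional ring $T[1/x_1]$. It is free by Bass's cancellation theorem \cite{Ba64}. Hence there is a free $T$-module $F$ with $x_1^aB_0\subseteq F\subseteq B_0$ for some $a\ge1$.

For (i), take $A_0=T\oplus x_1^aF$. It contains $x_1^{2a}B$, and is therefore a ring.

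For (ii), let $l\ge q+a$ be a multiple of $q$, and take $C'=P+x_1^l(T\oplus F)$ and $f=x_1^{l+a}$. Then $C'$ contains $fB$, so it is a ring, and its maximal ideal lies in $\x^{[q]}C$. Moreover,
\[
C/C'=T/(P+x_1^lT)\ \oplus\ x_1B_0/x_1^lF .
\]
The first summand has a finite $P'$-basis of monomials. The second is finite over $P'$ and has depth at least two by the depth lemma, so it is free.
\end{proof}

The next proposition thickens $C$ to a Cohen-Macaulay ring. In characteristic $p$ one could use the polynomials $(X-w)^{p^e}$, as Cowsik and Nori \cite{CN78} do. In characteristic zero we multiply a high power of $X-w$ by a correcting factor of bounded degree.

\begin{prop}\label{thicken}
Let $f$ be as in Lemma \ref{subrings}. There are a local domain $A$, free of finite rank $r$ over $T$, and a surjection of $T$-algebras $\alpha\colon A\to C/fC$, such that the ideal $I=\ker\alpha+\x^{[q]}A$ satisfies $\e(I,A)\ge q^3r/2$.
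\end{prop}

\begin{proof}
Let $w_1,\dots,w_m$ be nonzero generators of the $T$-module $x_1B$. Let $K$ be the common fraction field of $A_0$ and $B$, and let $v\colon K^\times\to\mathbb Z$ be the valuation of a prime of $B$ lying over $x_1T$. Choose distinct prime numbers $p_1,\dots,p_m$, larger than $v(f)$ and $2a$, such that $\prod_i(1-2a/p_i)\ge1/2$. Set $n_i=p_i-2a$ and
\[
\Phi_i(X)=(X-w_i)^{n_i}\sum_{j=0}^{2a}\binom{n_i+j-1}{j}w_i^jX^{2a-j}.
\]
The binomial coefficients here are the first coefficients of the series $(1-z)^{-n_i}$. Therefore
\begin{equation}\label{Phi}
\Phi_i(X)=X^{p_i}+\sum_{j>2a}\gamma_{ij}w_i^jX^{p_i-j}\quad\text{with }\gamma_{ij}\in\mathbb Z .
\end{equation}
As $w_i^j\in x_1^jB$, the coefficients after the first lie in the maximal ideal of $A_0$. Set $r=p_1\cdots p_m\rank_T(B)$ and $f'=fx_2^{q^3r}$, and define
\[
A=A_0[X_1,\dots,X_m]/(\Phi_i(X_i)-f')_i,\qquad A_\infty=A_0[X_1,\dots,X_m]/(\Phi_i(X_i))_i .
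\]
Both rings are local and free of rank $r$ over $T$. Sending $X_i$ to $w_i$ gives surjections $\alpha\colon A\to C/fC$ and $A_\infty\to C$.

We first show that $A$ is a domain. Let $\xi$ be a root of $\Phi_i-f'$, and extend $v$ to $K(\xi)$. If $v(\xi)\ge v(w_i)$, then $v(\Phi_i(\xi))\ge p_i>v(f)=v(f')$, which is absurd. So $v(\xi)<v(w_i)$, and \eqref{Phi} gives $v(\xi)=v(f)/p_i$. Since $0<v(f)<p_i$, the polynomial $\Phi_i-f'$ is irreducible over $K$. The degrees $p_i$ are pairwise coprime, so $A\otimes_{A_0}K$ is a field. It contains $A$, as $A$ is free over $A_0$.

We now estimate the multiplicity. View $A$ and $A_\infty$ as quotients of the local ring $(\Omega,\fn)$, where $\Omega=A_0[\![X_1,\dots,X_m]\!]$. Let $\fp=\ker(\Omega\to C)$ and $J=\fp+\x^{[q]}\Omega$, so that $I=JA$. Choose three elements $\y$ of $J$ that generate a reduction of $I$. As $A$ is Cohen-Macaulay, the ideal $\fa=(\y)+(\Phi_i(X_i)-f')_i$ of $\Omega$ has colength
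\[
\e(I,A)\le\e(\x^{[q]},A)=q^3r .
\]
Hence $f'\in\fn\fa$, and Nakayama's lemma gives $\fa=(\y)+(\Phi_i(X_i))_i$. The ring $(A_\infty)_\fp$ has length at least $n_1\cdots n_m$, because $(X_i-w_i)^{n_i}$ divides $\Phi_i(X_i)$ over $K$. By the associativity formula,
\[
\e(I,A)=\ell(A_\infty/\y A_\infty)\ge\e(J,A_\infty)\ge n_1\cdots n_m\cdot\e(\x^{[q]},C)\ge q^3r/2 .\qedhere
\]
\end{proof}

We are now ready to prove the main theorem. Since $\varepsilon$ is arbitrary, Theorem \ref{intro:zero} follows from the next result and Lemma \ref{reduce}.

\begin{thm}\label{main}
There is a three-dimensional complete Cohen-Macaulay local domain $R$, with coefficient field $\CC$, such that $\mu_R(M)\le3\varepsilon\cdot\e_R(M)$ for every maximal Cohen-Macaulay $R$-module $M$.
\end{thm}

\begin{proof}
Fix $C'$, $f$, $A$, $\alpha$, $I$, and $r$ as above, and let $g_1,\dots,g_s$ generate $\ker\alpha$. Choose $h=x_3+\lambda x_2$, with $\lambda\in\CC$, such that $A$ is \'etale over $T$ at the prime $hT$. We construct a ring $R$ for each integer $n\ge2$. All the choices so far are independent of $n$.

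\medskip\noindent\emph{Step 1: The ring.} Set
\[
S=A[Z]/\big(Z^n+hx_2^{qn}(Z+f)\big).
\]
The polynomial is Eisenstein at each prime of $A$ over $hT$. So $S$ is a local domain, free of rank $n$ over $A$, and $Z$ is integral over the ideal $x_2^qS$. Extend $\alpha$ to $S$ by $Z\mapsto0$. Let $\fc=(g_1,\dots,g_s,Z)S$ be the kernel of this extension, and let $R\subseteq S$ be the preimage of $C'/fC$.

Then $R$ contains $P$ and $\fc$. So it is a complete local domain with the same fraction field as $S$. Since $S/R\cong C/C'$ has depth two, $R$ is Cohen-Macaulay. Its maximal ideal $\fm$ lies in $\fc+\x^{[q]}S=(I,Z)S$, and this ideal is integral over $IS$. Hence
\begin{equation}\label{eR}
\e(R)=\e(\fm S,S)\ge\e(IS,S)=n\cdot\e(I,A)\ge nq^3r/2 .
\end{equation}

\medskip\noindent\emph{Step 2: Comparison with an $S$-module.} Let $M$ be a maximal Cohen-Macaulay $R$-module of rank $\rho$. Let $SM$ be the $S$-module it generates over the fraction field, and let $N$ be the reflexive hull of $SM$ over $P$. Then $N$ is an $S$-module of depth at least two. We have $\fc N\subseteq M$, since $\fc SM\subseteq M$ and $M$ is free over $P$. Thus $Q=N/M$ is killed by $f$, and it has depth at least two by the depth lemma. So $Q$ is free over $P'$, of some finite rank $\kappa$. We claim that
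\begin{equation}\label{kappa}
\kappa\le\rho\, q^3r\cdot\rank_{P'}(C/C').
\end{equation}

Let $\fP=x_1^qP$. The rank $\kappa$ is the length of $Q_\fP$ over $P_\fP$. Also $Q_\fP=(SM/M)_\fP$ is a quotient of $(S/R\otimes_RM)_\fP$. The module $(S/R)_\fP$ is killed by $\fc$ and has length $\rank_{P'}(C/C')$ over $P_\fP$. So it suffices to show that $\mu_{R_\fq}(M_\fq)\le\rho q^3r$ for each prime $\fq$ of $R$ that contains $\fc$ and lies over $\fP$.

The ring $R_\fq$ is a one-dimensional domain, so
\[
\mu_{R_\fq}(M_\fq)\le\ell_{R_\fq}(M_\fq/x_1^qM_\fq)=\rho\cdot\ell_{R_\fq}(S_\fq/x_1^qS_\fq).
\]
Modulo $x_1^q$, the equation of $S$ reads $Z(Z^{n-1}+hx_2^{qn})=0$. The second factor is a unit in $S_\fq$, because $Z\in\fq$ and $hx_2\notin x_1T$. So $Z=0$ in $S_\fq/x_1^qS_\fq$, and this ring is a localization of $(A/x_1^qA)_\fP$. The latter has length $\rank_P(A)=q^3r$ over $P_\fP$. This proves \eqref{kappa}.

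\medskip\noindent\emph{Step 3: Counting generators.} Over $T$, the module $N$ has rank $\rho nr$ and projective dimension at most one. Its first Betti number is $\mu_T(\Ext^1_T(N,T))$. By local duality, this is the dimension of the $T$-socle of $H^2_\fm(N)$. As $H^2_\fm(M)=0$, that socle embeds in the submodule of $H^2_\fm(Q)$ killed by $x_2^q$ and $x_3^q$, which has length $\kappa$. Thus $\mu_T(N)\le\rho nr+\kappa$.

Now $N/IN$ is a module over $A/I=C/\x^{[q]}C$, and $C$ is $(q,\varepsilon)$-deficient. Therefore
\[
\ell(N/IN)\le\varepsilon q^3(\rho nr+\kappa).
\]
The sequence $\y=x_2^q,x_3^q,x_1^q,g_1,\dots,g_s$ generates $I$ and lies in $\fm$. Koszul homology gives an exact sequence
\[
H_1(\y;Q)\to M/\y M\to N/IN .
\]
The first two elements of $\y$ are regular on $Q$, and the quotient by them has length $\kappa$. Hence $\ell(H_1(\y;Q))\le(s+1)\kappa$. Using \eqref{eR}, we conclude that
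\[
\mu_R(M)\le\ell(M/\y M)\le2\varepsilon\cdot\e_R(M)+(\varepsilon q^3+s+1)\kappa .
\]
By \eqref{eR} and \eqref{kappa}, we have $\kappa\le(2/n)\rank_{P'}(C/C')\cdot\e_R(M)$. So for $n$ large, independently of $M$, the last term above is at most $\varepsilon\cdot\e_R(M)$.
\end{proof}

\section{On the optimal constant in prime characteristic}

The following observation is standard in Hilbert-Kunz theory.

\begin{rmk}\label{frob}
Let $R$ be an $F$-finite Cohen-Macaulay local ring of characteristic $p$ and dimension $d\ge2$. The Frobenius pushforwards $F^i_*R$ are maximal Cohen-Macaulay, and
\[
\frac{\e_R(F^i_*R)}{\mu_R(F^i_*R)}=\frac{p^{id}\e(R)}{\ell(R/\fm^{[p^i]})}\longrightarrow\frac{\e(R)}{\e_{HK}(R)} .
\]
The limit is less than $d!$ by a theorem of Hanes \cite{Ha03}. So $F^i_*R$ is $d!$-Ulrich for $i\gg0$.
\end{rmk}

To see that $d!$ is optimal, we imitate the subring $k+(x_1,\dots,x_d)^a$ of a power series ring. Its maximal Cohen-Macaulay modules are free over the power series ring \cite{Yh21}, so they have ratio $a^d/\binom{a+d-1}{d}$. That subring is not Cohen-Macaulay. Our substitute is a cyclic quotient of the ring attached to a binary form (cf.\ \cite{Wo11}). Like the rings of \cite{IMWZ24}, it is graded with no elements of small positive degree.

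Since $a^d/\binom{a+d-1}{d}\to d!$ as $a\to\infty$, Theorem \ref{intro:p} follows from the next result and Lemma \ref{reduce}(ii).

\begin{thm}\label{factorial}
Let $k$ be an algebraically closed field, let $d\ge2$, and let $a\ge2$ be invertible in $k$. There is a constant $\gamma$, depending only on $a$ and $d$, with the following property. For every $n\gg0$ there is a $d$-dimensional complete Cohen-Macaulay normal domain $R$, with coefficient field $k$ and an isolated singularity, such that
\[
\uu(R)\ge\frac{a^dn}{\binom{a+d-1}{d}n+\gamma}.
\]
\end{thm}

\begin{proof}
\emph{Step 1: The ring.} Let $T=k[x_1,\dots,x_d]$ and $n>\dim_kT_a$. Choose general forms $f_0,\dots,f_n\in T_a$, so that $f_1,\dots,f_{n-1}$ span $T_a$. Let $X\subseteq\PP^{d-1}\times\PP^1$ be defined by
\[
f=\sum_{i=0}^nf_i\,s^{a(n-i)}t^{ai}.
\]
By Bertini's theorem, the hypersurface $\sum_if_is^{n-i}t^i=0$ is smooth, and so are its fibers over $s=0$ and $t=0$. Hence its pullback $X$ under $(s:t)\mapsto(s^a:t^a)$ is smooth. It is connected, being an ample divisor.

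The projection $\pi\colon X\to\PP^{d-1}$ is finite. Pushing forward the defining sequence of $X$ gives an extension of $\OO(-a)^{\oplus(an-1)}$ by $\OO$ with middle term $\pi_*\OO_X$, and this extension splits. Set $J_l=\bigoplus_jH^0(X,\OO_X(j,l))$ and $S=J_0$. Then $S$ is a normal domain with an isolated singularity, and $S\cong T\oplus T(-a)^{\oplus(an-1)}$ over $T$.

We claim that
\begin{equation}\label{trace}
(\x)^aS\subseteq J_1J_{-1}.
\end{equation}
Write $f=\sum_{j=0}^{an}g_js^{an-j}t^j$. For $0\le j<an$, the formula
\[
\tau_j=\frac{g_0s^j+\dots+g_jt^j}{t^{j+1}}=-\frac{g_{j+1}s^{an-j-1}+\dots+g_{an}t^{an-j-1}}{s^{an-j}}
\]
defines a global section of $\OO_X(a,-1)$. We have $t\tau_j-s\tau_{j-1}=g_j$ for $0<j<an$. So $J_1J_{-1}$ contains $f_1,\dots,f_{n-1}$, and \eqref{trace} follows.

Let the group $G$ of $a$th roots of unity act with weight $1$ on $x_1,\dots,x_d,s$ and weight $0$ on $t$. It fixes $f$, so it acts on $S$ and on each $J_l$. From now on we replace these by their completions, and we set $R=S^G$, with maximal ideal $\fm$. Since $\x$ is a system of parameters of weight $1$, the group acts freely on the punctured spectrum $W$ of $S$. So $R$ is a Cohen-Macaulay normal domain with an isolated singularity. There are no invariants in degrees $1,\dots,a-1$, and $T_a\subseteq\fm$. Hence $(\x)^aS$ is a reduction of $\fm S$, and
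\[
\e(R)=a^d\e(\x,S)/a=a^dn .
\]

\medskip\noindent\emph{Step 2: Comparison with an $S$-module.} Let $M$ be a maximal Cohen-Macaulay $R$-module of rank $\rho>0$. It pulls back to a $G$-equivariant vector bundle $\mathcal E$ on $W$, and $H^0(W,\mathcal E)^G=M$. Let $\mathcal J$ be the line bundle on $W$ given by $J_1$, and set
\[
N=H^0(W,\mathcal E\otimes\mathcal J^{1-a})=N_0\oplus\dots\oplus N_{a-1},
\]
where $N_i$ is the $R$-submodule of weight $-i$. This is a reflexive $S$-module of rank $\rho$. Multiplication by $w_i=s^it^{a-1-i}$ gives exact sequences of $R$-modules
\begin{equation}\label{Qi}
0\to N_i\to M\to Q_i\to0 .
\end{equation}
Here $Q_i$ is the invariant part of $H^0(W,\mathcal E)/w_iN$. This last module embeds in the sections of $\mathcal E$ over the divisor of $w_i$ in $W$. So $H^0_\fm(Q_i)=0$ and $\dim Q_i=d-1$. The divisor of $w_i$ on $X$ is a sum of $a-1$ fibers, each a hypersurface of degree $a$. Hence, for $\fb=(x_1^{a(a+1)},\dots,x_d^{a(a+1)})R$, we have
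\begin{equation}\label{eQ}
\e(\fb,Q_i)\le(a(a+1))^{d-1}a(a-1)\rho .
\end{equation}

We next show that $\fb H^j_\fm(N)=0$ for $j<d$. Let $x$ be one of $x_1,\dots,x_d$, and let $\sigma\in J_{a-1}$ and $\tau\in J_{1-a}$ be weight vectors. Given $i$, choose $0\le u,v<a$ so that $x^u\sigma$ has weight $i$ and $x^v\tau$ has weight $-i$. Multiplication by $x^{u+v}\sigma\tau$ on $N_i$ then factors through $M$, so it kills $H^j_\fm(N_i)$. It follows that $x^{2a}J_{a-1}J_{1-a}$ kills $H^j_\fm(N)$. By \eqref{trace}, this ideal contains $x^{2a+a(a-1)}=x^{a(a+1)}$, as required.

\medskip\noindent\emph{Step 3: Counting generators.} Write $O(\rho)$ for a quantity bounded by $\rho$ times a constant depending only on $a$ and $d$. By \eqref{Qi}, we have $H^j_\fm(Q_i)\cong H^{j+1}_\fm(N_i)$ for $j\le d-2$, and these modules are killed by $\fb$. Choose a minimal reduction $y_1,\dots,y_{d-1}$ of $\fb$ on $Q_i$, and apply Lemma \ref{gcm} to the powers $y_j^{2^{j-1}}$. In view of \eqref{eQ}, we obtain
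\[
\mu_R(Q_i)=O(\rho)\qquad\text{and}\qquad\ell(H^j_\fm(N))=O(\rho)\ \text{ for } j<d .
\]
The standard bound for modules with finite local cohomology \cite[Lemma 1.5]{Tr86} now gives
\[
\ell(N/\x N)\le\e(\x,N)+\sum_{j<d}\binom{d-1}{j}\ell(H^j_\fm(N))=\rho an+O(\rho).
\]
Since $T_a\subseteq\fm$, we have $\mu_R(N)\le\ell(N/(\x)^aN)\le\binom{a+d-1}{d}\ell(N/\x N)$. Summing over $i$ in \eqref{Qi}, we find
\[
a\cdot\mu_R(M)\le\mu_R(N)+\sum_i\mu_R(Q_i)\le\binom{a+d-1}{d}\rho an+O(\rho).
\]
As $\e_R(M)=\rho a^dn$, the theorem follows.
\end{proof}

\section{On rings of dimension two}

In this section we prove Theorem \ref{intro:two}. Iyengar, Ma, and Walker \cite{IMW25} construct Ulrich modules over a large class of two-dimensional rings from sheaves on the blowup. We also work on a birational model, and we use a general vector bundle whose slope is close to half the canonical class. The vanishing argument is of Brill-Noether type; compare \cite{NN19} for line bundles on complex surface singularities.

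Let $S$ be a two-dimensional complete normal local domain with infinite residue field, and let $I$ be an ideal primary to its maximal ideal. Choose a projective resolution $Y\to\Spec S$ with $I\OO_Y=\OO_Y(-Z)$. Let $E$ be the closed fiber and $K$ the canonical line bundle. We measure lengths over $S$, and use the following facts from \cite{Li69,Li78}. The intersection form on exceptional divisors is negative definite, and $\e(I,S)=-Z^2$. For an exceptional divisor $D>0$ and a vector bundle $G$, the dualizing sheaf of $D$ is $\omega_D=K(D)|_D$, and
\[
\chi(G|_D)=\det G\cdot D-\rank(G)\,(D^2+K\cdot D)/2 .
\]
Finally, $H^1_E(Y,G)$ is Matlis dual to $H^1(Y,G^\dagger)$, where $G^\dagger=G^*\otimes K$.

\begin{lem}\label{bundle}
For every sufficiently large even integer $r$, there is a vector bundle $F$ of rank $r$ on $Y$ with $\det F\cong K^{r/2}(-Z)$ and $H^1(F|_Z)=H^1(F^\dagger|_Z)=0$.
\end{lem}

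\begin{proof}
Every bundle $F$ with this rank and determinant satisfies
\[
\chi(F|_D)=-rD^2/2-Z\cdot D,\qquad\chi(F^\dagger|_D)=-rD^2/2+Z\cdot D .
\]
Take $r\ge2$ so large that both numbers are nonnegative for all $0<D\le Z$. Choose $F$ to minimize the sum of $h^1(F|_D)+h^1(F^\dagger|_D)$ over these $D$. We show that the sum is zero.

Otherwise, let $G$ be $F$ or $F^\dagger$, and let $D\le Z$ be minimal with $H^1(G|_D)\ne0$. By duality there is a nonzero map $\sigma\colon G|_D\to\omega_D$. It is surjective at the generic point of each component $E_i$ of $D$. If not, it would factor through $\omega_{D-E_i}$, contrary to minimality. Since $\chi(G|_D)\ge0$, there is also a nonzero section $s$ of $G|_D$.

Let $\mathcal T$ be the bundle of traceless endomorphisms of $G$. The map $\mathcal T|_D\to\omega_D$ given by $\beta\mapsto\sigma(\beta s)$ is nonzero. Indeed, at a generic point of $D$ where $s\ne0$, choose a basis in which $\sigma$ is the first coordinate. Then one of the matrices $e_{1j}$ with $j>1$, or $e_{11}-e_{22}$, has nonzero image. By duality, some class in $H^1(\mathcal T|_D)$ has nonzero product with $s$ in $H^1(G|_D)$.

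Cover $Y$ by two affine open sets, with intersection $V$. The class above is represented by a section of $\mathcal T$ over $V$. The module of these sections is generated by endomorphisms of square zero, as one checks locally. So there is an endomorphism $\beta$ of $G|_V$ with $\beta^2=0$ and $[\beta s]\ne0$ in $H^1(G|_D)$.

Regluing $G$ over $V$ by $1+\lambda\beta$ gives a family of bundles $G_\lambda$ with constant determinant. Let $H$ be the first cohomology of this family on $D\times\mathbb A^1$. It is a finitely generated $S[\lambda]$-module killed by a power of the maximal ideal of $S$. For $c\in S$ we have $H^1(G_c|_D)=H/(\lambda-c)H$. Filtering $H$ by modules over the polynomial ring on the residue field shows that
\[
\ell(H/(\lambda-c)H)-\ell(0:_H\lambda-c)
\]
is independent of $c$. It also shows that the second term vanishes for $c$ outside finitely many residue classes.

The \v Cech coboundary of $(s,s)$ is $\lambda\beta s$. So $[\beta s]$ is a nonzero element of $H$ killed by $\lambda$, and $h^1(G_c|_D)<h^1(G|_D)$ for general $c$. The same length formula shows that, for general $c$, no other term of our sum increases. This contradicts the choice of $F$.
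\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:two}]
Let $(R,\fm)$ be the given ring. Let $S$ be the normalization of a two-dimensional quotient domain of $R$, let $I=\fm S$, and take $F$ as in Lemma \ref{bundle}.

Let $G$ be $F$ or $F^\dagger$. Generators of $I$ give a surjection $G^{\oplus m}\to G(-Z)$, which is surjective on $H^1$. As $H^1(G|_Z)=0$, the map $H^1(G(-Z))\to H^1(G)$ is surjective too. So $H^1(G)=IH^1(G)$, and hence $H^1(G)=H^1(G(-Z))=0$.

In particular $H^1_E(Y,F)=0$. Thus $M=H^0(Y,F)=H^0(Y\smallsetminus E,F)$ is maximal Cohen-Macaulay of rank $r$ over $S$. The map $M\to H^0(F|_Z)$ is surjective and kills $IM$. Therefore
\[
\ell_S(M/IM)\ge\chi(F|_Z)=(r/2+1)\e(I,S)>\e(I,M)/2 .
\]
Multiplying by the degree of the residue field extension gives $\e_R(M)<2\mu_R(M)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:cor}]
Theorems \ref{intro:zero} and \ref{intro:p} show that (i) implies (ii). The converse follows from Remark \ref{frob} when $p>0$, since the rings in (i) are then $F$-finite, and from Theorem \ref{intro:two} when $d=2$.
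\end{proof}

\end{document}
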